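\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LK}{\mathcal L}
\newcommand{\dA}{\,d\mathcal H^2}
\newcommand{\dV}{\,d\mathrm{Vol}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Expected LKC from the coarea formula]{Expected Lipschitz-Killing curvatures of non-isotropic Gaussian fields from the coarea formula}
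\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pistolato and Stecconi computed the expected Lipschitz-Killing curvatures of the excursion sets of a Gaussian field on a compact three-manifold, for a metric unrelated to the field, and applied the result to spin fields on $SO(3)$. We give a short, self-contained proof of both theorems. Near any point, a fixed level set of the field is a level set of another function, taken at an independent Gaussian height. Sard's theorem and the coarea formula then give one identity, valid at every threshold, from which the area, the total mean curvature and the Euler characteristic all follow. We use no Morse theory, and we quote neither a Kac-Rice theorem nor the Adler-Taylor formulas. We also correct one constant in the spin formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper gives a simpler proof of the two main theorems of \cite{PS}. The original argument rests on two substantial results: the Adler-Taylor formula for the expected Euler characteristic \cite[Theorem 12.4.1]{AT}, and a Kac-Rice formula for random submanifolds \cite[Theorem 6.2]{MS}. We replace both by Lemma~\ref{lem:level}, which is proved from scratch in half a page. Each of the three boundary curvatures is then obtained by choosing a weight in that lemma. Section~\ref{sec:remarks} compares the two proofs and gives the sources of the ideas we use.

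\subsection{Motivations}
The polarization of the Cosmic Microwave Background is modeled by a random field of spin $2$, which can be lifted to a scalar field on $SO(3)$. The Lipschitz-Killing curvatures of its excursion sets were studied as test statistics in \cite{CD}. The formulas of \cite{AT} measure these sets in the metric induced by the field. For a spin field that metric is usually not a multiple of the standard one, so formulas involving two different metrics are needed.

\subsection{Setting and main results}
Let $(M,g)$ be a compact Riemannian three-manifold without boundary, orientable or not. Let $f$ be a centered Gaussian field on $M$, almost surely smooth, with $\E f(x)^2=1$ for all $x$. Its \emph{Adler-Taylor metric} is
\[
h(v,v')=g^f(v,v'):=\E[df(v)\,df(v')].
\]
We write $a_1,a_2,a_3$ for the eigenvalues of $h$ with respect to $g$, which are functions on $M$, and $\scal^f$ for its scalar curvature. The standard normal density and distribution function are $\varphi$ and $\Phi$.

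Let $A\subset M$ be a compact domain with smooth boundary and outer unit normal $\nu$, and let $S(v,v')=-g(\nabla_v\nu,v')$ be the second fundamental form of $\de A$. The \emph{Lipschitz-Killing curvatures} of $A$ are
\begin{equation}\label{eq:LK}
\begin{gathered}
\LK_3(A)=\vol(A),\qquad \LK_2(A)=\tfrac12\mathcal H^2(\de A),\qquad \LK_0(A)=\chi(A),\\
\LK_1(A)=-\frac1{2\pi}\int_{\de A}\tr S\dA+\frac1{4\pi}\int_A\scal\dV .
\end{gathered}
\end{equation}
Here $\mathcal H^2$ is area, and all unmarked Riemannian objects refer to $g$. We study the excursion set $A_u=\{f\ge u\}$, which is almost surely such a domain by Lemma~\ref{lem:level}.

We begin with spin fields. Give $SO(3)$ the bi-invariant metric $g(V,V')=\frac12\tr(V^TV')$, as in \cite[Section 3.1]{PS}. For $s\in\Z$, a field of \emph{spin $s$} is
\begin{equation}\label{eq:spin}
f=\Re\sum_{l\ge|s|}c_l\sum_{m=-l}^l\gamma^l_mD^l_{m,s}.
\end{equation}
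The $D^l$ are the Wigner matrices, the $\gamma^l_m$ are independent standard complex Gaussians, and the real numbers $c_l$ are such that the series converges in $\mathcal C^\infty$. Put $k(\theta)=\sum_lc_l^2D^l_{s,s}(R_2(\theta))$, where $R_i(\theta)$ is the rotation by $\theta$ about the $i$-th axis. Unit variance means $k(0)=2$. We set
\[
\xi^2:=-\frac{k''(0)}2=\sum_{l\ge|s|}\frac{c_l^2}{4}\bigl(l(l+1)-s^2\bigr),\qquad \e:=\Bigl|1-\frac{s^2}{\xi^2}\Bigr|^{1/2},
\]
assuming $\xi>0$, which only excludes constant fields. Finally, let
\[
(\alpha,\beta):=
\begin{cases}
(\e^{-1}\arcsin\e,\ \e^{-1}\artanh\e)&\text{if }\xi>|s|,\\
(1,1)&\text{if }\xi=|s|,\\
(\e^{-1}\arsinh\e,\ \e^{-1}\arctan\e)&\text{if }\xi<|s|,
\end{cases}
\]
with the convention that $s^2\beta=0$ when $s=0$.

\begin{theorem}[{\cite[Theorem 1.1]{PS}, with $d_1$ corrected}]\label{thm:spin}
Let $f$ be a unit variance field of spin $s\in\Z$. For all $u\in\R$ and $j=0,1,2,3$,
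\[
\E\LK_j(A_u)=\sum_{i=0}^{3-j}\LK_{i+j}(SO(3))\,\Xi_i(u),
\]
where
\[
\Xi_0=1-\Phi(u),\quad \Xi_1=d_0e^{-u^2/2},\quad \Xi_2=d_1ue^{-u^2/2},\quad \Xi_3=\bigl(d_2(u^2-1)+d_3\bigr)e^{-u^2/2},
\]
\[
d_0=\frac{\xi\alpha+|s|}{2\pi},\qquad d_1=\frac{\xi^2+s^2\beta}{\sqrt{8\pi^3}},\qquad d_2=\frac{|s|\xi^2}{4\pi^2},\qquad d_3=\frac{|s|}{4\pi^2}\Bigl(1-\frac{s^2}{4\xi^2}\Bigr)-\frac{3d_0}{8\pi}.
\]
\end{theorem}

This is a special case of a general formula. For a standard Gaussian vector $\gamma$ in $\R^3$, define
\[
E_1(a_1,a_2,a_3):=\E\,\frac{\sum_ia_i^2\gamma_i^2}{\sum_ia_i\gamma_i^2},\qquad
E_2(a_1,a_2,a_3):=\E\Bigl(\sum_ia_i\gamma_i^2\Bigr)^{1/2}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{PS}}]\label{thm:main}
Let $f$ be a smooth centered Gaussian field of unit variance on $(M,g)$, with $a_1,a_2,a_3>0$ everywhere. For all $u\in\R$,
\begin{align*}
\E\LK_3(A_u)&=(1-\Phi(u))\vol(M),\\
\E\LK_2(A_u)&=\frac{e^{-u^2/2}}{\sqrt{8\pi}}\int_ME_2(a_1,a_2,a_3)\dV,\\
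\E\LK_1(A_u)&=\frac{ue^{-u^2/2}}{\sqrt{8\pi^3}}\int_M\bigl(a_1+a_2+a_3-E_1(a_1,a_2,a_3)\bigr)\dV+(1-\Phi(u))\LK_1(M),\\
\E\LK_0(A_u)&=\frac{e^{-u^2/2}}{4\pi^2}\int_M\Bigl(u^2-1+\frac12\scal^f\Bigr)\sqrt{a_1a_2a_3}\dV.
\end{align*}
\end{theorem}

Two computations lead from Theorem~\ref{thm:main} to Theorem~\ref{thm:spin}.

\begin{proposition}\label{pr:metric}
For a unit variance field of spin $s$, the tensor $h$ is left-invariant, with eigenvalues $\xi^2,\xi^2,s^2$. If $s\ne0$, then $\scal^f=2/\xi^2-s^2/(2\xi^4)$.
\end{proposition}

\begin{proposition}\label{pr:E}
We have $E_1(\xi^2,\xi^2,s^2)=\xi^2+s^2-s^2\beta$ and $E_2(\xi^2,\xi^2,s^2)=\sqrt{2/\pi}\,(\xi\alpha+|s|)$.
\end{proposition}

\subsection{Structure of the paper}
Section~\ref{sec:remarks} discusses earlier work, and Section~\ref{sec:prel} contains the preliminaries. Section~\ref{sec:proofs} proves the key lemma, then Theorem~\ref{thm:main}, Theorem~\ref{thm:spin} and Proposition~\ref{pr:metric}. The scalar curvature and Proposition~\ref{pr:E} are treated in two brief appendices. No result of \cite{PS} is used.

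\section{Remarks}\label{sec:remarks}

\subsection{Main novelties}

\subsubsection{Comparison with \cite{PS}}
The formulas are due to Pistolato and Stecconi, as is the plan of computing $\LK_1$ and $\LK_2$ by integrating over the level surface. The proof changes in four ways.
\begin{enumerate}
\item The regularity of the level surface and the formula for integrals over it come from one change of variables. In \cite{PS} they are imported from the general theory of \cite{MS}.
\item The same formula gives the Euler characteristic. This removes the transversality theorem showing that $f$ is Morse, as well as \cite[Theorem 12.4.1]{AT}, whose proof needs Morse theory, a Kac-Rice formula for critical points and the algebra of double forms.
\item For $\LK_1$, the random part of the Hessian is discarded by a change of sign. This also completes a step in \cite{PS}, where the conditional mean of the Hessian given $f=u$ is used after a further conditioning on the direction of $\nabla f$. For general $g$ the Hessian and the gradient are correlated, so that step needs an argument.
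\item The metric of a spin field and its curvature are found in a left-invariant frame. This replaces several pages of calculation in Euler angles.
\end{enumerate}

\subsubsection{Kac-Rice formulas}
The statement of Lemma~\ref{lem:level} is a known weighted Kac-Rice formula; see \cite{AW,AAL,MS}. It is classical that the coarea formula yields it for \emph{almost every} level. As explained in \cite{AAL}, the effort lies in reaching a prescribed level. We avoid that passage by applying the coarea formula to a different function.

The ingredients have precedents. Ibragimov and Zaporozhets \cite[Example 1]{IZ} recover the coarea formula from the expected nodal area of a fixed function minus a normal variable. We use this link locally and in the opposite direction. Freezing all but one Gaussian coordinate is the stratification method of \cite{DLS}, and its combination with Sard's theorem is the usual parametric transversality argument \cite{Hirsch}. Stecconi \cite{S} also treats the expectation as a measure whose density is to be identified. We have not found the proof given here in the literature.

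\subsubsection{Curvature of level sets}
Bierm\'e and Desolneux use the Gauss-Bonnet theorem on level curves to compute mean Euler characteristics in the plane \cite{BD20}. In \cite{BD25} they obtain the curvature densities of anisotropic stationary fields on $\R^3$. Lemma~\ref{lem:gauss} is contained in \cite[Section 12.2]{AT}, and Appendix~\ref{app:scal} follows Milnor \cite{Milnor}. We include the short proofs of both.

\subsection{Further remarks}
For $\xi>|s|>0$, our constant $d_1$ equals
\[
\frac1{\sqrt{8\pi^3}}\Bigl[\xi^2+\frac{s^2}\e\Bigl(\log\frac\xi{|s|}+\log(1+\e)\Bigr)\Bigr].
\]
The statement of \cite[Theorem 1.1]{PS} has $\sqrt{8\pi^2}$ in the denominator and a factor $\frac12$ before $\log(1+\e)$. These are misprints: Theorem 1.2 and Appendix B of that paper give the value above. As $\e\to0$, this value tends to $2\xi^2(2\pi)^{-3/2}$, as \cite[Theorem 13.4.1]{AT} requires. The other three constants are unchanged.

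\section{Preliminaries}\label{sec:prel}

\subsection{Facts in differential geometry}
We use the following textbook results \cite{Federer,Hirsch,Lee}. Let $G$ be a smooth function on an open set $U\subset M$. By \emph{Sard's theorem}, its critical values have Lebesgue measure zero. The \emph{coarea formula} states that, for Borel $\eta\ge0$,
\[
\int_\R\int_{\{G=t\}}\eta\dA\,dt=\int_U\eta\,|\nabla G|\dV .
\]

If $u$ is a regular value of $f$, then $\de A_u=\{f=u\}$ is a closed surface, with outer normal $-\nabla f/|\nabla f|$ and tangent plane $P:=(\nabla f)^\perp$. Its second fundamental form and, by the \emph{Gauss equation}, its Gaussian curvature are
\begin{equation}\label{eq:S}
S=\frac{\hess f|_P}{|\nabla f|},\qquad \kappa=\Sec(P)+\frac{\det(\hess f|_P)}{|\nabla f|^2},
\end{equation}
where $\Sec$ is the sectional curvature of $M$. The double of $A_u$ is a closed manifold of odd dimension, so $2\chi(A_u)-\chi(\de A_u)=0$. The \emph{Gauss-Bonnet theorem}, which needs no orientation, then gives
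\begin{equation}\label{eq:GB}
\chi(A_u)=\frac12\chi(\de A_u)=\frac1{4\pi}\int_{\de A_u}\kappa\dA .
\end{equation}

\subsection{The Adler-Taylor metric}
Almost sure limits of jointly Gaussian variables are also limits in $L^2$. Hence $x\mapsto f(x)$ is smooth as a map into $L^2$, and we may differentiate under the expectation. For $p\in M$, write
\[
f=f(p)K_p+W_p,\qquad\text{where } K_p(x):=\E[f(p)f(x)].
\]
The centered Gaussian field $W_p$ is uncorrelated with $f(p)$, hence independent of it. Since $K_p(x)=1-\frac12\E(f(x)-f(p))^2$, at the point $p$ we have
\begin{equation}\label{eq:K}
K_p=1,\qquad\nabla K_p=0,\qquad\hess K_p=-h,
\end{equation}
and therefore, still at $p$,
\begin{equation}\label{eq:W}
W_p=0,\qquad\nabla W_p=\nabla f,\qquad\hess W_p=Z:=\hess f+fh .
\end{equation}
In particular, at each point $(\nabla f,Z)$ is a centered Gaussian vector independent of the value of $f$. This holds for any metric $g$. The next lemma is needed only for $\LK_0$.

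\begin{lemma}\label{lem:gauss}
Suppose that $g=h$. At each $p\in M$, the gradient $\nabla f$ is a standard Gaussian vector independent of $Z$. For every fixed plane $Q\subset T_pM$,
\[
\E\det\bigl((Z-uh)|_Q\bigr)=u^2-1+\Sec(Q).
\]
\end{lemma}

\begin{proof}
Take normal coordinates at $p$ with $\de_1,\de_2$ spanning $Q$, and write $f_i,f_{ij}$ for the partial derivatives of $f$. At $p$, the metric $h_{ij}=\E[f_if_j]$ equals $\delta_{ij}$ and its first derivatives vanish. Hence
\[
\E[f_{ij}f_k]=\tfrac12(\de_ih_{jk}+\de_jh_{ik}-\de_kh_{ij})=0 .
\]
Together with $\E[ff_k]=0$, this proves the first claim. The formula for curvature in normal coordinates gives
\[
\Sec(Q)=\de_1\de_2h_{12}-\tfrac12\de_1^2h_{22}-\tfrac12\de_2^2h_{11}=\E[f_{11}f_{22}-f_{12}^2],
\]
because the third derivatives of $f$ cancel. Now $\det((Z-th)|_Q)=t^2-t\tr(Z|_Q)+\det(Z|_Q)$. Taking $t=f(p)$, which is independent of $Z$, we get $\Sec(Q)=1+\E\det(Z|_Q)$. Taking $t=u$ gives the second claim.
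\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Let $J\to M$ be the bundle of pairs $(v,b)$, with $v$ a tangent vector and $b$ a symmetric bilinear form at the same point. For a smooth function $F$, put $j_xF:=(\nabla F(x),\hess_xF)\in J$.

\begin{lemma}\label{lem:level}
Let $f$ be a smooth centered Gaussian field of unit variance, and fix $u\in\R$. Almost surely, $u$ is a regular value of $f$. For every Borel function $w\ge0$ on $J$,\footnote{For continuous $w$, the map $F\mapsto\int_{\{F=u\}}w(j_xF)\dA$ is continuous on the open set of those $F\in\mathcal C^\infty(M)$ having $u$ as a regular value, by the implicit function theorem. Measurability for Borel $w$ follows by a monotone class argument.}
\begin{equation}\label{eq:level}
\E\int_{\{f=u\}}w(j_xf)\dA=\varphi(u)\int_M\E\bigl[\,|\nabla f|\,w(\nabla f,Z-uh)\bigr]\dV .
\end{equation}
The same holds for signed $w$, provided that the right-hand side is finite for $|w|$.
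\end{lemma}

\begin{proof}
Fix $p\in M$. On the neighborhood $U_p:=\{K_p>0\}$ of $p$, set
\[
F_t:=tK_p+W_p\quad(t\in\R),\qquad G:=\frac{u-W_p}{K_p}.
\]
Then $F_t-u=K_p\,(t-G)$. Thus, inside $U_p$,
\begin{equation}\label{eq:swap}
\{F_t=u\}=\{G=t\},\qquad\text{and on this set}\quad\nabla F_t=-K_p\nabla G .
\end{equation}
The field $f$ is $F_t$ with $t=f(p)$, a standard normal variable independent of $W_p$. Given $W_p$, Sard's theorem shows that $f(p)$ is almost surely a regular value of $G$. By \eqref{eq:swap}, $u$ is then a regular value of $f|_{U_p}$. Finitely many sets $U_p$ cover $M$, which proves the first claim.

Now let $w\ge0$ be continuous with compact support. Consider the measure on $M$ given by
\[
\mu(B):=\E\int_{B\cap\{f=u\}}w(j_xf)\dA .
\]
For Borel $B\subset U_p$, we integrate first over $f(p)$, and then use the coarea formula for $G$ and \eqref{eq:swap}:
\[
\mu(B)=\E\int_\R\varphi(t)\int_{B\cap\{G=t\}}w(j_xF_t)\dA\,dt=\int_B\rho_p\dV,
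\]
where
\[
\rho_p(x):=\frac1{K_p(x)}\,\E\Bigl[\bigl(\varphi(t)\,|\nabla F_t(x)|\,w(j_xF_t)\bigr)\big|_{t=G(x)}\Bigr].
\]
The variable inside the expectation is continuous in $x$ and bounded by $\sup_J|v|\,w(v,b)$. So $\rho_p$ is continuous on $U_p$.

The measure $\mu$ does not depend on $p$, and two continuous densities of one measure agree wherever both are defined. Hence $\rho_p(x)=\rho_x(x)$ for all $x\in U_p$, and the density of $\mu$ on $M$ is $p\mapsto\rho_p(p)$. By \eqref{eq:K} and \eqref{eq:W}, we have $K_p(p)=1$, $G(p)=u$ and $j_pF_u=(\nabla f,Z-uh)$. This proves \eqref{eq:level} for our $w$, and shows that both sides are finite.

Each side of \eqref{eq:level} is the integral of $w$ against a Borel measure on $J$. These two measures are locally finite and agree on continuous compactly supported functions, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
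At a given point, in a $g$-orthonormal basis that diagonalizes $h$, the gradient has the law of $(\sqrt{a_i}\,\gamma_i)_{i=1}^3$. In particular it is almost surely nonzero. The weights below may therefore be set to zero at $v=0$.

\begin{proof}[First part, $\E\LK_3(A_u)$]
Each point belongs to $A_u$ with probability $1-\Phi(u)$. Apply Fubini's theorem.
\end{proof}

\begin{proof}[Second part, $\E\LK_2(A_u)$]
Take $w=\frac12$ in \eqref{eq:level}, and note that $\E|\nabla f|=E_2(a_1,a_2,a_3)$.
\end{proof}

\begin{proof}[Third part, $\E\LK_1(A_u)$]
Take $w(v,b)=\tr(b|_{v^\perp})/|v|$. This weight is admissible because $|v||w|\le2\|b\|$. By \eqref{eq:S} and \eqref{eq:level},
\[
\E\int_{\de A_u}\tr S\dA=\varphi(u)\int_M\E\bigl[\tr(Z|_P)-u\tr(h|_P)\bigr]\dV .
\]
The pair $(\nabla f,Z)$ has the same law as $(-\nabla f,-Z)$. This change of sign preserves the plane $P$ and reverses $\tr(Z|_P)$, so $\E\tr(Z|_P)=0$. Moreover,
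\[
\E\tr(h|_P)=\tr h-\E\,\frac{h(\nabla f,\nabla f)}{|\nabla f|^2}=a_1+a_2+a_3-E_1(a_1,a_2,a_3).
\]
Multiplying by $-1/(2\pi)$ gives the first term of the formula. By Fubini's theorem, the scalar curvature term in \eqref{eq:LK} has expectation $(1-\Phi(u))\LK_1(M)$.
\end{proof}

\begin{proof}[Fourth part, $\E\LK_0(A_u)$]
Neither $\chi(A_u)$ nor $d\vol_h=\sqrt{a_1a_2a_3}\,d\vol_g$ depends on $g$, so we may assume that $g=h$. Then $\nabla f$ is a standard Gaussian vector. Its length is independent of the plane $P$, which is uniformly distributed. With $c=\sqrt{2/\pi}$, we have
\begin{equation}\label{eq:moments}
\E|\nabla f|^{-1}=c,\qquad\E|\nabla f|=2c,\qquad\E\Sec(P)=\tfrac16\scal^f .
\end{equation}
The first two identities hold because $|\nabla f|$ has density $cr^2e^{-r^2/2}$. The third follows by averaging $\scal^f=2\sum_{i<j}\Sec(e_i,e_j)$ over orthonormal frames.

Take $w(v,b)=\Sec(v^\perp)+\det(b|_{v^\perp})/|v|^2$. It satisfies $|v||w|\le C|v|+\|b\|^2/|v|$ for a constant $C$. It is therefore admissible, by \eqref{eq:moments} and the independence of $\nabla f$ and $Z$. We apply \eqref{eq:S}, \eqref{eq:GB} and \eqref{eq:level}, and integrate out $Z$ with Lemma~\ref{lem:gauss}:
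\begin{align*}
4\pi\,\E\chi(A_u)&=\varphi(u)\int_M\E\Bigl[|\nabla f|\Sec(P)+\frac{u^2-1+\Sec(P)}{|\nabla f|}\Bigr]\,d\vol_h\\
&=c\,\varphi(u)\int_M\Bigl(u^2-1+\frac{2+1}6\scal^f\Bigr)\,d\vol_h .
\end{align*}
Since $c\,\varphi(u)=e^{-u^2/2}/\pi$, the theorem is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spin}}
The manifold $(SO(3),g)$ is the round three-sphere of radius $2$ modulo $\pm1$. Its volume is $8\pi^2$ and its scalar curvature is $\frac32$. So $\LK_0,\LK_1,\LK_2,\LK_3$ take the values $0,3\pi,0,8\pi^2$ on it, and the theorem asserts that
\begin{align*}
\E\LK_3(A_u)&=8\pi^2(1-\Phi(u)),\\
\E\LK_2(A_u)&=8\pi^2d_0\,e^{-u^2/2},\\
\E\LK_1(A_u)&=8\pi^2d_1\,ue^{-u^2/2}+3\pi(1-\Phi(u)),\\
\E\LK_0(A_u)&=2|s|\Bigl(\xi^2(u^2-1)+1-\frac{s^2}{4\xi^2}\Bigr)e^{-u^2/2}.
\end{align*}
For $s\ne0$, these are the formulas of Theorem~\ref{thm:main} with the values from Propositions~\ref{pr:metric} and~\ref{pr:E}.

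For $s=0$, the first three parts of the proof above still apply, since they only require $\nabla f$ to be almost surely nonzero at each point. Also $f(pR_3(\psi))=f(p)$, by \eqref{eq:wigner} below. Hence $\de A_u$ carries a nowhere vanishing tangent vector field, and $\chi(A_u)=\frac12\chi(\de A_u)=0$, as asserted.\qed

\subsection{Proof of Proposition~\ref{pr:metric}}
The Wigner matrix $D^l$ is a unitary representation of $SO(3)$, it is real on the rotations $R_2(\theta)$, and
\begin{equation}\label{eq:wigner}
D^l(R_3(\psi))=\diag(e^{-im\psi})_{m=-l}^l;
\end{equation}
see \cite[Section 3.3]{MP}. Unitarity and \eqref{eq:spin} give
\[
\E[f(p)f(x)]=K(p^{-1}x),\qquad\text{where } K:=\tfrac12\sum_lc_l^2\,\Re D^l_{s,s}.
\]
So $h$ is left-invariant. By \eqref{eq:K}, at the identity it equals $-\hess K$.

Let $V_i:=R_i'(0)$. These vectors form a $g$-orthonormal basis of $\mathfrak{so}(3)$, and $[V_1,V_2]=V_3$ cyclically. By \eqref{eq:wigner}, $K$ is invariant under conjugation by $R_3(\psi)$, which acts on $\mathfrak{so}(3)$ as the rotation by $\psi$ about $V_3$. Hence $h$ is diagonal in this basis, and its first two entries are equal. Since $K(R_2(t))=k(t)/2$ and $K(R_3(t))=\cos(st)$, the entries are $\xi^2,\xi^2,s^2$. The scalar curvature is computed in Appendix~\ref{app:scal}.\qed

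\appendix

\section{Scalar curvature of the Adler-Taylor metric}\label{app:scal}
Let $s\neq0$. The left-invariant frame $(e_1,e_2,e_3)=(V_1/\xi,V_2/\xi,V_3/|s|)$ is $h$-orthonormal. In terms of the cross product in this frame,
\[
[e_i,e_j]=(\mu_i+\mu_j)\,e_i\times e_j,\qquad\text{where}\quad\mu_1=\mu_2=\frac{|s|}{2\xi^2},\quad\mu_3=\frac1{|s|}-\mu_1 .
\]
The connection $\nabla_{e_i}e_j=\mu_i\,e_i\times e_j$ is metric and torsion-free, so it is the Levi-Civita connection of $h$. It gives
\[
R(e_1,e_2)e_2=-\nabla_{e_2}\nabla_{e_1}e_2-\nabla_{[e_1,e_2]}e_2=\bigl((\mu_1+\mu_2)\mu_3-\mu_1\mu_2\bigr)e_1,
\]
and the same holds cyclically. Summing the three sectional curvatures, we obtain
\[
\scal^f=2(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)=\frac{4\mu_1}{|s|}-2\mu_1^2=\frac2{\xi^2}-\frac{s^2}{2\xi^4}.
\]

\section{Proof of Proposition~\ref{pr:E}}
The variable $t=|\gamma_3|/|\gamma|$ is uniform on $[0,1]$ and independent of $|\gamma|$. Put $q(t)=\xi^2(1-t^2)+s^2t^2$. Then $\xi^4(1-t^2)+s^4t^2=(\xi^2+s^2)q(t)-\xi^2s^2$, so
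\[
E_1=\xi^2+s^2-\int_0^1\frac{\xi^2s^2}{q(t)}\,dt,\qquad E_2=2\sqrt{\frac2\pi}\int_0^1\sqrt{q(t)}\,dt .
\]
We have $q(t)=\xi^2(1\mp\e^2t^2)$, with the upper sign when $\xi\ge|s|$. The two integrals are thus elementary, and equal $s^2\beta$ and $\frac12(\xi\alpha+|s|)$ respectively.\qed

\end{document}
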